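# A short proof of the a priori bound for the N-Laplacian with exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romani proved a uniform bound for the solutions of $-\Delta_Nu=f(u)$ with zero boundary data in a strictly convex domain of $\mathbb R^N$, when $f$ is superlinear and $f'/f$ has a finite limit. We give a short proof, under weaker hypotheses, from the Harnack inequalities and comparison with explicit radial functions. It uses no moving planes, no limit equation, no classification of entire solutions and no analysis of the blow-up set.

## 1. Introduction

Let $N\ge2$ and $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. We consider weak solutions $u\in W^{1,N}_0(\Omega)$ of

$$-\Delta_Nu=f(u)\ \text{ in }\Omega\subset\mathbb R^N,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

**Theorem.** *Let $\Omega$ be a bounded convex domain of class $C^{1,\gamma}$, $\gamma\in(0,1)$. Let $f:\mathbb R\to[0,\infty)$ be continuous and satisfy:*

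* **(F1)** *$f$ is nondecreasing on $[t_0,\infty)$ for some $t_0\ge1$, and $f(t)/t^{N-1}\to\infty$ as $t\to\infty$.*
* **(F2)** *$t^{-1}\log f(t)\to\beta\in[0,\infty)$ as $t\to\infty$. If $\beta>0$, there is also $c_0>0$ such that*
$$\liminf_{t\to\infty}\frac{f(t-s)}{f(t)}\ge c_0e^{-\beta s}\qquad\text{for every }s\ge0 .$$

*Then there is a constant $C$ such that $\|u\|_{L^\infty(\Omega)}\le C$ for every weak solution $u$ of (P).*

This contains the main theorem of Romani [13, Theorem 1.1]. That theorem assumes that $\Omega$ is strictly convex and $C^{1,\gamma}$, that $f\ge0$ is $C^1$ and eventually nondecreasing, that $f(t)/t^{N-1+\eta}\to\infty$ for some $\eta>0$, and that $f'/f\to\beta\in[0,\infty)$. Then (F1) is clear, and integrating $(\log f)'$ gives (F2) with $c_0=1$.

### Previous results

For $N=2$, bounds at exponential growth follow from the interior estimates of Brezis and Merle [3] and the boundary estimates of de Figueiredo, Lions and Nussbaum [5]. For general $N$, Lorca, Ruf and Ubilla [11] treated $f\le Ce^{t^\alpha}$ with $\alpha<1$, and $f$ comparable to $e^t$. Damascelli and Pardo [4] treated polynomial growth for the $p$-Laplacian, including $p=N$.

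Romani's theorem covers intermediate growths as well. His proof is the only one I know, and it has five stages:

1. a boundary estimate and a bound on $\int_\Omega f(u)$, quoted from [11], which rest on moving planes for the $N$-Laplacian and Picone's inequality;
2. convergence of rescaled solutions to an entire solution of $-\Delta_Nv=e^{\beta v}$;
3. Esposito's classification [6] of these entire solutions, with their exact mass;
4. an induction that extracts all bubbles and shows that the blow-up set is finite;
5. passage to an equation with measure data, and comparison with a singular solution.

For the equation $-\Delta_Nu=V(x)e^u$, Esposito and Lucia [7] later proved an interior sup + inf inequality by a simple radial comparison. Their argument still relies on stages 2 and 3.

### What is new

The proof below uses none of the five stages.

* Stage 1 is replaced by three short lemmas that together bound $\int_\Omega f(u)$ (Section 3). The main point is the estimate $\int F(u)\le C+Cb\int f(u)$, where $F'=f$ and $b$ is a quantity that Hopf's boundary argument controls.
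* Stages 2–5 are replaced by one logarithmic barrier at a maximum point (Section 4). The contradiction is the divergence of $\int_{|y|>1}|y|^{-N}dy$, so no sharp mass is needed.

As by-products, strict convexity, differentiability of $f$ and the extra power $\eta$ are not needed. When $\beta=0$, the condition $f'/f\to0$ is relaxed to $\log f(t)=o(t)$.

Several ingredients are known ideas. Sliding the fundamental solution under a supersolution goes back to Hadamard's three-circles theorem; see [1] for its use in Liouville theorems. Section 4 is in the spirit of sup + inf inequalities [17, 7], and it starts as [13] does, with Harnack's inequality at the maximum point. Bounding $\int f(u)$ by the Pohozaev identity is classical for particular nonlinearities; see, for example, [2, 9].

## 2. Standard facts and notation

The letters $C,c$ denote positive constants depending only on $N,\Omega,f$. We use three standard facts about the $N$-Laplacian.

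**Comparison.** If $v,w\in W^{1,N}(D)$ with $D$ bounded, $-\Delta_Nv\ge-\Delta_Nw$ weakly in $D$, and $v\ge w$ on $\partial D$, then $v\ge w$ in $D$. (Test with $(w-v)_+$.)

**Harnack inequalities** (Trudinger [18], Serrin [16]). Let $v\ge0$ be a $C^1$ weak solution of $-\Delta_Nv=g$ in a ball $B_{2r}$, with $g$ bounded. Then

$$\frac1{|B_r|}\int_{B_r}v\le C_N\inf_{B_r}v\qquad\text{if }g\ge0, \tag{H1}$$

$$\sup_{B_r}v\le C_N\Big(\inf_{B_r}v+\big(r^N\|g\|_\infty\big)^{1/(N-1)}\Big). \tag{H2}$$

The ratio of the two radii is immaterial, by the usual chain of balls.

**Regularity** [16, 10]. If $v\in W_0^{1,N}(\Omega)$ and $\Delta_Nv\in L^q(\Omega)$ for some $q>1$, then $v$ is bounded. If $\Delta_Nv$ is bounded, then $v\in C^1(\overline\Omega)$.

Let $u$ solve (P). By comparison, $u\ge0$. By (F2), $f(u)\le Ce^{Cu}$, and this lies in $L^2(\Omega)$ by Trudinger's inequality [19]. Hence $u$ is bounded, and then $u\in C^1(\overline\Omega)$. We use this only qualitatively.

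Write $F(t)=\int_0^tf$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $x\in\Omega$ and $0<r\le d(x)$, put

$$m_x(r)=\min_{\overline{B_r(x)}}u,\qquad h(x)=m_x\big(d(x)/2\big).$$

The two numbers to be estimated are

$$b=\sup_{x\in\Omega}h(x),\qquad G=\|\nabla u\|_{L^N(\partial\Omega)} .$$

The function $m_x$ is nonincreasing and vanishes at $r=d(x)$. It is also *concave as a function of $\log r$*. Indeed, let $r_1<r<r_2$, and let $\ell$ be the affine function of $\log r$ that agrees with $m_x$ at $r_1$ and $r_2$. Since $y\mapsto\ell(|y-x|)$ is $N$-harmonic away from $x$, it lies below $u$ on the annulus $r_1\le|y-x|\le r_2$. On the inner ball, $u\ge\ell(r_1)$. As $\ell$ is nonincreasing, $m_x(r)\ge\ell(r)$.

Concavity and $m_x(d(x))=0$ give

$$m_x(s)\ge m_x(r)\,\frac{\log(d(x)/s)}{\log(d(x)/r)}\qquad\text{for }0<r\le s<d(x), \tag{1}$$

$$m_x(r/2)-m_x(r)\le h(x)\qquad\text{for }0<r\le d(x). \tag{2}$$

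## 3. The integral bound

The first lemma contains one half of the Pohozaev identity [8]. We prove it by testing with a dilate of $u$, as in [14], so that $C^1$ regularity suffices.

**Lemma 1.** $\displaystyle\int_\Omega f(u)\le CG^{N-1}$ *and* $\displaystyle G^N\le C\int_\Omega F(u)$.

*Proof.* Testing (P) with $\min(1,d/\varepsilon)$ and letting $\varepsilon\to0$ gives $\int_\Omega f(u)\le\int_{\partial\Omega}|\nabla u|^{N-1}$. Hölder's inequality yields the first claim.

For the second, assume $0\in\Omega$ and extend $u$ by zero. For $\lambda>1$ set $u_\lambda(x)=u(\lambda x)$. This Lipschitz function vanishes outside $\Omega/\lambda\subset\Omega$, and $\int|\nabla u_\lambda|^N=\int|\nabla u|^N$. Test (P) with $u-u_\lambda$, and on $\Omega/\lambda$ use Young's inequality
$$|\nabla u|^{N-1}|\nabla u_\lambda|\le\tfrac{N-1}N|\nabla u|^N+\tfrac1N|\nabla u_\lambda|^N.$$
The result is
$$\int_\Omega f(u)(u-u_\lambda)\ge\frac{N-1}N\int_{\Omega\setminus(\Omega/\lambda)}|\nabla u|^N .$$
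Divide by $\lambda-1$ and let $\lambda\downarrow1$. With $\nu$ the outer unit normal, we obtain
$$N\int_\Omega F(u)=-\int_\Omega f(u)\,x\cdot\nabla u\ge\frac{N-1}N\int_{\partial\Omega}|\nabla u|^N\,x\cdot\nu .$$
By convexity, $x\cdot\nu\ge d(0)>0$ on $\partial\Omega$. ∎

**Lemma 2.** $\displaystyle\int_\Omega F(u)\le C+Cb\int_\Omega f(u)$.

*Proof.* Fix $t>0$ and let $U=\{u>t\}$. For $x\in U$ let $\rho=\rho(x)=\operatorname{dist}(x,\partial U)$. Then $m_x(\rho)=t$, so (2) gives $m_x(\rho/2)-t\le b$. By (H1) applied to $u-t$,
$$\int_{B_{\rho/2}(x)}(u-t)\le Cb\,\rho^N .$$
By Vitali's covering lemma, countably many of the balls $B_{\rho(x)/2}(x)$ cover $U$, while the corresponding balls $B_{\rho(x)/10}(x)\subset U$ are disjoint. Summing over them gives
$$\int_\Omega(u-t)_+\le Cb\,|\{u>t\}| . \tag{3}$$

By (F1) there is a positive measure $\mu$ on $[t_0,\infty)$ with $\mu([t_0,s])=f(s)$ for $s\ge t_0$. For all $s\ge0$,
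$$\int(s-t)_+\,d\mu(t)=\big(F(s)-F(t_0)\big)_+,\qquad\mu(\{t:t<s\})\le f(s).$$
Integrating (3) against $d\mu(t)$ therefore gives $\int_\Omega(F(u)-F(t_0))_+\le Cb\int_\Omega f(u)$. ∎

The third lemma is Hopf's boundary lemma in integrated form. The projection in its proof is a familiar device from convex geometry (compare [15]).

**Lemma 3.** $h(x)^N\le C\,d(x)\,G^N$ *for every $x\in\Omega$.*

*Proof.* Let $\delta=d(x)$ and
$$E=\{\xi\in\partial\Omega:\ |\nabla u(\xi)|\ge h(x)/(3\delta)\}.$$
It suffices to show that $\mathcal H^{N-1}(E)\ge c\,\delta^{N-1}$.

Let $y\in B_{\delta/4}(x)$, and let $\xi\in\partial\Omega$ be a nearest boundary point to $y$. Then $3\delta/4<d(y)<5\delta/4$ and $m_y(\delta/4)\ge h(x)$. By (1) with centre $y$,
$$u(z)\ge\frac{h(x)}{\log5}\,\log\frac{d(y)}{|z-y|}\qquad\text{for }\delta/4\le|z-y|\le d(y).$$
Both sides vanish at $z=\xi$. Hence $|\nabla u(\xi)|\ge h(x)/(d(y)\log5)$, and so $\xi\in E$.

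For $s=d(y)$, the set $K_s=\{z\in\Omega:d(z)\ge s\}$ is compact and convex, so the nearest-point projection $P_s$ onto it is $1$-Lipschitz. Every point of $K_s$ is at distance at least $s$ from $\xi$, so $P_s\xi=y$. Thus every nonempty level set $\Sigma_s=B_{\delta/4}(x)\cap\{d=s\}$ lies in $P_s(E)$, and $\mathcal H^{N-1}(\Sigma_s)\le\mathcal H^{N-1}(E)$. Since $|\nabla d|=1$ a.e., the coarea formula gives
$$|B_{\delta/4}|=\int_{3\delta/4}^{5\delta/4}\mathcal H^{N-1}(\Sigma_s)\,ds\le\frac\delta2\,\mathcal H^{N-1}(E).\qquad∎$$

**Proposition 4.** *Every solution of (P) satisfies* $\displaystyle b+G+\int_\Omega f(u)\le C$.

*Proof.* Lemmas 1 and 2 give $G^N\le C+CbG^{N-1}$, so $G\le C(1+b)$. In view of Lemma 1, it remains only to bound $b$.

We may assume $b\ge2t_0$. Choose $x$ with $h:=h(x)\ge b/2$. Then $G\le Ch$, and Lemma 3 gives $\delta:=d(x)\ge c$.

In $B_{\delta/2}(x)$ we have $u\ge h\ge t_0$, so $-\Delta_Nu\ge f(h)$. The function
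$$w(y)=\frac{N-1}N\Big(\frac{f(h)}N\Big)^{\frac1{N-1}}\Big((\delta/2)^{\frac N{N-1}}-|y-x|^{\frac N{N-1}}\Big)$$
solves $-\Delta_Nw=f(h)$ in this ball and vanishes on its boundary. Hence $u\ge w$ there. With $\delta\ge c$ and (2), this gives
$$c\,f(h)^{1/(N-1)}\le m_x(\delta/4)\le2h .$$
By (F1), $h\le C$, and so $b\le C$. ∎

## 4. Proof of the Theorem

Suppose there is a sequence of solutions with $M=\max u\to\infty$. We omit the index and discard finitely many terms when needed. Let $x$ be a maximum point of $u$, and set
$$R=d(x),\qquad r=f(M)^{-1/N}\to0 .$$

**The barrier.** By (F1), $0\le f(u)\le f(M)=r^{-N}$. Applying (H2) to $M-u$, which vanishes at $x$, we get
$$m_x\big(\min(r,R/2)\big)\ge M-C_N .$$
On the other hand, $m_x(R/2)\le b\le C$ by Proposition 4. So $r<R/2$ and $m_x(r)\ge M-C_N$. Define
$$\kappa=\frac{M-C_N}{\log(R/r)}=\frac{M-C_N}{\frac1N\log f(M)+\log R}>0. \tag{4}$$
By (1),
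$$m_x(s)\ge\kappa\log\frac Rs=M-C_N-\kappa\log\frac sr\qquad\text{for }r\le s<R. \tag{5}$$

**Its slope.** Take $s=R/2$ in (5), and use Lemma 3 with $G\le C$:
$$\kappa\log2\le h(x)\le CR^{1/N}. \tag{6}$$
Since $R\le\operatorname{diam}\Omega$ and $\log f(M)\le CM$, formula (4) gives $\kappa\ge c$. Then (6) gives $R\ge c$. Thus $\log R$ is bounded, and (4) and (F2) yield
$$1/\kappa\to\beta/N .$$
By (6), $\kappa$ is bounded. If $\beta=0$, this is already a contradiction.

**Its mass.** Now let $\beta>0$, so that $\kappa\to N/\beta$. Fix $y\in\mathbb R^N$ with $|y|>1$, and put
$$\tau=C_N+1+\frac N\beta\log|y| .$$
Far enough along the sequence we have $r|y|<R$, and (5) gives $u(x+ry)\ge M-\tau\ge t_0$. By (F1) and (F2),
$$\liminf\frac{f(u(x+ry))}{f(M)}\ge c_0e^{-\beta\tau}=c\,|y|^{-N},$$
with $c$ independent of $y$. Since $r^N=1/f(M)$ and $R/r\to\infty$, Fatou's lemma gives
$$\liminf\int_\Omega f(u)\ \ge\ \liminf\int_{1<|y|<R/r}\frac{f(u(x+ry))}{f(M)}\,dy\ \ge\ c\int_{|y|>1}\frac{dy}{|y|^N}=\infty .$$
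This contradicts Proposition 4. ∎

## References

1. S. N. Armstrong, B. Sirakov, *A new approach to Liouville theorems for elliptic inequalities*, arXiv:1103.1237.
2. L. Battaglia, *Uniform bounds for solutions to elliptic problems on simply connected planar domains*, arXiv:1809.05684.
3. H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.
4. L. Damascelli, R. Pardo, *A priori estimates for some elliptic equations involving the $p$-Laplacian*, arXiv:1709.05537.
5. D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, *A priori estimates and existence of positive solutions of semilinear elliptic equations*, J. Math. Pures Appl. 61 (1982), 41–63.
6. P. Esposito, *A classification result for the quasi-linear Liouville equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 781–801.
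7. P. Esposito, M. Lucia, *Harnack inequalities and quantization properties for the $n$-Liouville equation*, arXiv:2111.11781.
8. M. Guedda, L. Véron, *Quasilinear elliptic equations involving critical Sobolev exponents*, Nonlinear Anal. 13 (1989), 879–902.
9. N. Kamburov, B. Sirakov, *Uniform a priori estimates for positive solutions of the Lane–Emden equation in the plane*, arXiv:1802.00843.
10. G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
11. S. Lorca, B. Ruf, P. Ubilla, *A priori bounds for superlinear problems involving the $N$-Laplacian*, J. Differential Equations 246 (2009), 2039–2054.
12. G. Mancini, G. Romani, *Uniform bounds for higher-order semilinear problems in conformal dimension*, Nonlinear Anal. 192 (2020), 111717. (The higher-order companion of [13].)
13. G. Romani, *A-priori bounds for a quasilinear problem in critical dimension*, arXiv:1802.05777.
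14. X. Ros-Oton, J. Serra, *Nonexistence results for nonlocal equations with critical and supercritical nonlinearities*, Comm. Partial Differential Equations 40 (2015), 115–133.
15. C. Schütt, E. Werner, *The convex floating body*, Math. Scand. 66 (1990), 275–290.
16. J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964), 247–302.
17. I. Shafrir, *A sup + inf inequality for the equation $-\Delta u=Ve^u$*, C. R. Acad. Sci. Paris Sér. I Math. 315 (1992), 159–164.
18. N. S. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967), 721–747.
19. N. S. Trudinger, *On imbeddings into Orlicz spaces and some applications*, J. Math. Mech. 17 (1967), 473–483.
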